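# GIBBS MEASURES OF SMALL ABSOLUTELY SUMMABLE INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every absolutely summable interaction has a high-temperature phase. If $\sum_{B\ni 0}\operatorname{osc}\Phi_B<1$, then, on $\mathbb Z^d$ or any countably infinite amenable group, $\Phi$ has exactly one shift-invariant Gibbs measure. This measure is Bernoulli, has trivial tail, and is ergodic under finite permutations of the coordinates. The factor $|B|-1$ in Dobrushin's condition is thus not needed. The conclusions also hold near every finite-range interaction with a uniform spectral gap, and for an open dense set of interactions on any mixing subshift of finite type. Examples show that invariance cannot be dropped from the uniqueness statement, and that large sets $B$ cannot be given less weight.

## 1. Introduction

On a mixing subshift of finite type (SFT), a potential of summable variation has a single Gibbs measure. That measure is Bernoulli and has trivial two-sided tail. Petersen and Schmidt [22] proved that it is even *super-$K$*: it remains ergodic when finite changes of coordinates are restricted to finite permutations. They asked for further natural examples and for a theory in higher dimensions [22, §§7.2, 7.7]. Both requests lead to the standard class of lattice statistical mechanics, the interactions with
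$$\|\Phi\|=\sum_{B\ni 0}\operatorname{osc}\Phi_B<\infty .$$
These can have phase transitions even on $\mathbb Z$, so the first question is whether there is a single phase when $\|\Phi\|$ is small. To my knowledge this has been unknown.

The classical criteria penalize terms that involve many sites. Dobrushin's theorem [10], in Simon's form [25], requires $\sum_{B\ni0}(|B|-1)\operatorname{osc}\Phi_B<2$. It says nothing, at any temperature, when this sum diverges. Cluster expansions require exponential weights in $|B|$. Dobrushin and Martirosyan [11] showed that the usual high-temperature picture can really fail for many-body interactions, and in the larger space of all continuous potentials phase transitions are dense [18]; see [15, §2.6] for a survey. More recent spectral criteria improve greatly on Dobrushin's for pair interactions [6, 14]. Their many-body version [2] involves a worst-case Hessian, which can again be of order $|B|$.

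We show that $\|\Phi\|<1$ suffices for uniqueness of the *shift-invariant* Gibbs measure, and that this measure is Bernoulli and super-$K$ (Theorem 4.1). The underlying finite-volume statement needs no invariance: the heat-bath dynamics has spectral gap at least $1-\|\Phi\|$, whatever the sizes of the interacting sets (Corollary 3.2). The infinite-volume conclusions persist in a ball around any finite-range interaction with a uniform spectral gap, such as the Ising model above its critical temperature (Theorem 4.2). On a mixing SFT they hold on an open dense set of interactions, together with ergodicity under all the cocycle-generated relations of [22] (Theorem 5.1). So coexistence of invariant phases is nowhere dense in dimension one.

Two examples mark the limits of these results. Invariant interactions on $\mathbb Z$ of arbitrarily small norm can have noninvariant Gibbs measures (Example 6.1). Hence no argument that bounds the influence of the boundary on a single site can prove Theorem 4.1. Also, for every large $k$ there is a $k$-body interaction of norm less than $20$ with two invariant Gibbs measures (Example 6.2).

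The proof lowers the inverse temperature to zero while revealing the spins of randomly chosen interacting sets. This is a continuous-time form of the Edwards–Sokal coupling [12] and a localization scheme in the sense of Chen and Eldan [9]. Controlling such a scheme by a quadratic differential inequality is the trickle-down idea of [3]. The new point is the quantity to which it is applied, namely the constant in a Shearer-type variance inequality for arbitrary overlapping sets. This constant bounds the rate at which variance is lost, and is in turn bounded by the total loss. Related block inequalities for finite-range models appear in [8].

## 2. Background

**2.1. Interactions and Gibbs measures.** Let $G$ be a countably infinite amenable group with identity $e$, and let $A$ be a finite set. The shift on $A^G$ is $(gx)_i=x_{ig}$; for $G=\mathbb Z$ its generator is written $\sigma$. The space $X$ is either $A^G$ or a mixing SFT in $A^{\mathbb Z}$. We write $\Lambda\to\infty$ for a limit along any left Følner sequence in the first case, and along intervals in the second.

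An *interaction* is a family of functions $\Phi_B\colon A^B\to\mathbb R$, indexed by the finite nonempty sets $B\subset G$, with $\Phi_{Bg}(x)=\Phi_B(gx)$. Put $\operatorname{osc}=\max-\min$. Modulo constants, the interactions with $\|\Phi\|=\sum_{B\ni e}\operatorname{osc}\Phi_B<\infty$ form a Banach space $\mathfrak B$. We normalize $\min\Phi_B=0$ when convenient. An interaction has *finite range* if only finitely many $\Phi_B$ with $e\in B$ are nonconstant. Such interactions are dense in $\mathfrak B$. By dominated convergence,
$$\sum_{B\cap\Lambda\ne\emptyset,\ B\not\subset\Lambda}\operatorname{osc}\Phi_B\le\sum_{B\ni e}\operatorname{osc}\Phi_B\cdot|\{g\in\Lambda:Bg\not\subset\Lambda\}|=o(|\Lambda|). \tag{2.1}$$

For finite $\Lambda$ and $\eta\in X$, let $\gamma^\eta_\Lambda$ be the probability on $\{x\in X:x=\eta\text{ off }\Lambda\}$ proportional to $\exp\sum_{B\cap\Lambda\neq\emptyset}\Phi_B(x)$. We also regard it as a measure on $A^\Lambda$. A *Gibbs measure* is a probability on $X$ whose conditional distributions are the $\gamma_\Lambda^\eta$.

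The *Gibbs relation* $R$ consists of the pairs of points of $X$ that differ in finitely many coordinates. Gibbs measures are quasi-invariant under $R$, and $R$-ergodicity is triviality of the tail field $\mathcal T$. The *symmetric relation* $S\subset R$ consists of the pairs that differ by a finite permutation of coordinates. Now let $G=\mathbb Z$, and let $\psi$ be a continuous map from $X$ to a countable discrete group with finite conjugacy classes. Following [22], let $S^\psi$ consist of the pairs $(x,x')\in R$ such that, for all large $n$,
$$\psi(\sigma^{-n}x)\cdots\psi(\sigma^nx)=\psi(\sigma^{-n}x')\cdots\psi(\sigma^nx').$$
The choice $\psi(x)=\mathbf e_{x_0}\in\mathbb Z^A$ gives $S$.

**2.2. Dependence on the boundary.** A function on $A^\Lambda$ is called *Lipschitz* if changing one coordinate changes it by at most $1$. For probabilities $\alpha,\alpha'$ on $A^\Lambda$, let $\bar d(\alpha,\alpha')$ be the least expected fraction of disagreeing coordinates under a coupling. By Kantorovich duality,
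$$\bar d(\alpha,\alpha')=|\Lambda|^{-1}\max\{\alpha(F)-\alpha'(F):F\text{ Lipschitz}\}.$$
For invariant measures, $\bar d$ denotes the limit of the distances between their $\Lambda$-marginals. Call $\Phi$ *insensitive* if
$$\delta(\Lambda)=\sup_{\eta,\eta'\in X}\bar d(\gamma_\Lambda^\eta,\gamma_\Lambda^{\eta'})\longrightarrow0\qquad(\Lambda\to\infty).$$

**Proposition 2.1.** *An insensitive interaction $\Phi\in\mathfrak B$ has exactly one shift-invariant Gibbs measure $\mu_\Phi$. This measure is isomorphic to a Bernoulli shift and is ergodic under $R$ and $S$. If $G=\mathbb Z$, it is ergodic under every $S^\psi$.*

*Proof.* An invariant Gibbs measure $\mu$ exists by compactness and amenability. Any two mixtures $\alpha,\alpha'$ of the $\gamma_\Lambda^\eta$ are within $\delta(\Lambda)$ of each other. So if $f$ depends only on the coordinates in a finite set $W$, then
$$\sum_{g:\,Wg\subset\Lambda}|\alpha(f\circ g)-\alpha'(f\circ g)|\le|W|\operatorname{osc}(f)\,|\Lambda|\,\delta(\Lambda)=o(|\Lambda|).$$
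Taking the marginals of two invariant Gibbs measures proves uniqueness. Next take $\alpha=\gamma_\Lambda^\eta$, let $\alpha'$ be the marginal of $\mu$, and integrate over $\eta$. Since $\mathcal T$ is shift-invariant, each integrated term is at least $\int|E(f|\mathcal T)-\mu(f)|\,d\mu$. Hence $\mathcal T$ is trivial.

The conditional law of $x_\Lambda$, given any outside coordinates, is within $\delta(\Lambda)$ of its unconditional law. On $\mathbb Z$ this implies the very weak Bernoulli property [20]. In general it is Følner independence, which implies that $\mu$ is finitely determined [1]. In both cases $\mu$ is Bernoulli [20, 21].

For $G=\mathbb Z$ we use a theorem of Schmidt [24]. Let $(Z_n)$ be a stationary sequence in a countable group with finite conjugacy classes. Then its two-sided tail equals $\bigcap_M\sigma(Z_n\cdots Z_{-m}:m,n\ge M)$ modulo null sets. Apply this to $Z_n=(\psi(\sigma^nx)^{-1},\mathbf e_{x_n})$, whose tail is $\mathcal T$. Two points with the same products for all $m,n\ge M$ are $S^\psi$-equivalent. So every $S^\psi$-saturated Borel set lies in the intersection, and is trivial.

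It remains to treat $S$ on $A^G$, which we do by an argument going back to [16]. Fix symbols $a\ne b$, and let $T_j$ interchange them at the site $j$. The Radon–Nikodym derivatives of the $T_j$ are uniformly bounded, and the one-site conditional probabilities are at least some $c>0$. Approximation by local sets shows that, for every Borel set $D$, as $j$ leaves every finite set,
$$\mu(D\triangle T_jD)\to0,\qquad\liminf\mu(D\cap\{x_j=b\})\ge c\mu(D).$$
Let $E$ be $S$-saturated and put $D=\{x:x_i=a,\ 1_E(x)\neq1_E(T_ix)\}$. If $x\in D$ and $x_j=b$, then $T_jT_ix$ is a transposition of $x$, so $T_ix\in E\triangle T_jE$. Thus $\mu(D)=0$. It follows that $E$ is a tail set modulo null sets. $\square$

**2.3. A variance constant.** Let $\Lambda$ be finite and let $\nu$ be a probability on $A^\Lambda$. A *packing* is a finite family of nonempty sets $B_j\subset\Lambda$, with weights $w_j>0$, such that $\sum_{j:\,B_j\ni i}w_j\le1$ for every $i$. Let $\kappa(\nu)$ be the least constant such that
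$$\operatorname{Var}_\nu\Big(\sum_jf_j\Big)\le\kappa(\nu)\sum_j\frac{\operatorname{Var}_\nu f_j}{w_j} \tag{2.2}$$
for all packings and all functions $f_j$ of $x_{B_j}$. Since $\sum w_j\le|\Lambda|$, the Cauchy–Schwarz inequality gives $\kappa(\nu)\le|\Lambda|$.

**Lemma 2.2.** (1) *For every packing and every $f$,*
$$\sum_jw_j\operatorname{Var}_\nu E_\nu(f|x_{B_j})\le\kappa(\nu)\operatorname{Var}_\nu f.$$
(2) *If $\nu$ is a product measure, then $\kappa(\nu)\le1$.*

*Proof.* Call the left side in (1) $Q$, and put $f_j=w_jE_\nu(f|x_{B_j})$. Then $Q=\operatorname{Cov}(f,\sum f_j)\le(\kappa(\nu)Q\operatorname{Var}f)^{1/2}$.

Part (2) is the variance drop inequality of [19]. Write $f_j=\sum_{T\subset B_j}f_{j,T}$ for the orthogonal Hoeffding decomposition. For $T\ne\emptyset$ we have $\sum_{j:\,B_j\supset T}w_j\le1$, so $\|\sum_jf_{j,T}\|_2^2\le\sum_j\|f_{j,T}\|_2^2/w_j$. Now sum over $T$. $\square$

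Let $E_i$ denote conditional expectation given all coordinates except $i$. For product measures we also use the Efron–Stein inequality $\operatorname{Var}f\le\sum_i\|f-E_if\|_2^2$. It gives $\operatorname{Var}F\le|\Lambda|/4$ for Lipschitz $F$.

## 3. Gibbs measures on finite sets

In this section $\Lambda$ is any finite set and $\pi$ is any probability on $A^\Lambda$. A *pinning* $\tau$ prescribes the coordinates on a possibly empty subset of $\Lambda$, in a way that has positive $\pi$-probability. The conditioned measure is written $\pi^\tau$. We say that $\pi$ has *type* $(K,C)$ if, for every pinning,
$$\kappa(\pi^\tau)\le K,\qquad\operatorname{Var}_{\pi^\tau}F\le C|\Lambda|\quad\text{for all Lipschitz }F.$$
Product measures have type $(1,1/4)$. For a family $\Theta$ of functions $\Theta_B$ of $x_B$, where $\emptyset\ne B\subset\Lambda$, put
$$\|\Theta\|=\max_i\sum_{B\ni i}\operatorname{osc}\Theta_B,\qquad\pi_\Theta\propto\exp\Big(\sum_B\Theta_B\Big)\,\pi.$$

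**Theorem 3.1.** *Suppose that $\pi$ has type $(K,C)$ and that $a=K\|\Theta\|<1$. There is a random pinning $\tau$ such that $\pi_\Theta=\mathbb E\,\pi^\tau$ and, for every $f$,*
$$\operatorname{Var}_{\pi_\Theta}f\le\frac1{1-a}\,\mathbb E\operatorname{Var}_{\pi^\tau}f. \tag{3.1}$$
*Moreover $\kappa(\pi_\Theta)\le K/(1-a)$, and $\operatorname{Var}_{\pi_\Theta}F\le C|\Lambda|/(1-a)$ for Lipschitz $F$.*

*Proof.* Put $\varepsilon=\|\Theta\|$, which we may take to be positive. Normalize so that $0\le\Theta_B\le\operatorname{osc}\Theta_B$, and let $H=\sum_B\Theta_B$. For $0\le s\le1$ define
$$\mu_s^\tau\propto e^{sH}\pi^\tau,\qquad k(s)=\sup_{s'\le s}\max_\tau\kappa(\mu_{s'}^\tau),\qquad y(s)=\int_0^sk .$$
The function $k$ is nondecreasing and bounded by $|\Lambda|$.

On the finite set of pinnings consider the Markov generator
$$(L_su)(\tau)=\sum_B\sum_{\xi\in A^B}\Theta_B(\xi)\,\mu_s^\tau(x_B=\xi)\,\big[u(\tau\vee\xi)-u(\tau)\big].$$
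Here $\tau\vee\xi$ adds the condition $x_B=\xi$ to $\tau$, and terms of zero probability are omitted. Fix $f$, and let $m_s(\tau)$ and $v_s(\tau)$ be its mean and variance under $\mu_s^\tau$. Then
$$\partial_sm_s=\operatorname{Cov}_{\mu^\tau_s}(f,H)=L_sm_s. \tag{3.2}$$
Applying this also to $f^2$ gives $\partial_sv_s=L_sv_s+q_s$, where
$$q_s=L_s(m_s^2)-2m_sL_sm_s=\sum_B\mu_s^\tau\Big(\Theta_B\,\big(E_{\mu_s^\tau}(f|x_B)-m_s\big)^2\Big).$$
The nonzero weights $\operatorname{osc}\Theta_B/\varepsilon$ form a packing. So Lemma 2.2(1) gives
$$q_s\le\varepsilon k(s)\,v_s. \tag{3.3}$$

Fix $s$ and a pinning $\tau_0$. Let $(\tau_t)_{0\le t\le s}$ be the Markov chain that starts at $\tau_0$ and has generator $L_{s-t}$ at time $t$. By (3.2), $\mathbb E\,m_{s-t}(\tau_t)$ is constant in $t$. By (3.3),
$$\frac d{dt}\mathbb E\,v_{s-t}(\tau_t)=-\mathbb E\,q_{s-t}(\tau_t)\ge-\varepsilon k(s-t)\,\mathbb E\,v_{s-t}(\tau_t).$$
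The chain does not depend on $f$. We conclude that
$$\mu_s^{\tau_0}=\mathbb E\,\pi^{\tau_s},\qquad\operatorname{Var}_{\mu_s^{\tau_0}}f\le e^{\varepsilon y(s)}\,\mathbb E\operatorname{Var}_{\pi^{\tau_s}}f. \tag{3.4}$$

Now take $f=\sum f_j$ as in (2.2). The hypothesis on $\pi$ and the law of total variance give
$$\mathbb E\operatorname{Var}_{\pi^{\tau_s}}f\le K\sum_j\frac{\mathbb E\operatorname{Var}_{\pi^{\tau_s}}f_j}{w_j}\le K\sum_j\frac{\operatorname{Var}_{\mu_s^{\tau_0}}f_j}{w_j}.$$
Since $y$ is nondecreasing, this and (3.4) show that $k(s)\le Ke^{\varepsilon y(s)}$. Hence $(e^{-\varepsilon y})'\ge-K\varepsilon$ almost everywhere, and so $e^{\varepsilon y(1)}\le1/(1-a)$. This bounds $k(1)$. The other assertions follow from (3.4) with $s=1$ and $\tau_0$ empty. $\square$

**Corollary 3.2.** *If $\pi$ is a product measure and $\|\Theta\|<1$, then in $L^2(\pi_\Theta)$*
$$(1-\|\Theta\|)\operatorname{Var}f\le\sum_{i\in\Lambda}\|f-E_if\|_2^2 .$$

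*Proof.* Apply the Efron–Stein inequality to each $\pi^\tau$ in (3.1). The quantity $\|f-E_if\|_2^2$ is the minimum of $\int(f-g)^2$ over the functions $g$ that do not depend on $x_i$. It is therefore concave in the measure. $\square$

**Corollary 3.3.** *Let $\pi$ have type $(K,C)$, let $\|\Theta\|,\|\Theta'\|\le\varepsilon<1/K$, and put $D=\Theta'-\Theta$. Then, with $c=\sqrt{CK}/(2(1-K\varepsilon))$,*
$$\bar d(\pi_\Theta,\pi_{\Theta'})\le c\Big(\frac{\|D\|}{|\Lambda|}\sum_B\operatorname{osc}D_B\Big)^{1/2}\le c\,\|D\|.$$

*Proof.* Theorem 3.1 applies to $\pi_{\Theta+tD}$ for $0\le t\le1$. Use (2.2) with the weights $\operatorname{osc}D_B/\|D\|$. Since $\operatorname{Var}D_B\le(\operatorname{osc}D_B)^2/4$, we get
$$\operatorname{Var}\Big(\sum_BD_B\Big)\le\frac{K\|D\|}{4(1-K\varepsilon)}\sum_B\operatorname{osc}D_B .$$
For Lipschitz $F$ we have $\frac d{dt}\pi_{\Theta+tD}(F)=\operatorname{Cov}(F,\sum_BD_B)$. Apply the Cauchy–Schwarz inequality and integrate. $\square$

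## 4. Gibbs measures on full shifts

We begin with a reduction that will also serve for SFT's. Write $\Phi=\Psi+\Theta$, and let $\pi_\Lambda^\eta$ be the kernels of $\Psi$. Suppose that they all have type $(K,C)$, and that $\|\Theta\|\le\varepsilon<1/K$. Freeze $\eta$ outside $\Lambda$ and collect the terms of $\Theta$ having the same trace on $\Lambda$. This exhibits $\gamma^\eta_\Lambda$ as a measure of the kind studied in Section 3, with a perturbation of norm at most $\varepsilon$.

Let $\Lambda'\subset\Lambda$ satisfy $|\Lambda\setminus\Lambda'|=o(|\Lambda|)$, and put
$$\nu^\eta\propto\exp\Big(\sum_{B\subset\Lambda'}\Theta_B\Big)\pi_\Lambda^\eta .$$
By (2.1), the terms omitted from $\nu^\eta$ have total oscillation $o(|\Lambda|)$. So Corollary 3.3 gives
$$\sup_\eta\bar d(\gamma_\Lambda^\eta,\nu^\eta)\to0. \tag{4.1}$$
To prove that $\Phi$ is insensitive, it is therefore enough to compare the measures $\nu^\eta$ with each other.

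Suppose that $\Phi$ and $\Phi'$ are insensitive and lie within $\varepsilon$ of $\Psi$. Comparing their kernels for a common $\eta$, by Corollary 3.3, gives
$$\bar d(\mu_\Phi,\mu_{\Phi'})\le c\,\|\Phi-\Phi'\|. \tag{4.2}$$

**Theorem 4.1.** *Let $X=A^G$, and let $\Phi\in\mathfrak B$ satisfy*
$$\sum_{B\ni e,\ |B|\ge2}\operatorname{osc}\Phi_B<1 .$$
*Then $\Phi$ has exactly one shift-invariant Gibbs measure. This measure is Bernoulli, has trivial tail, and is ergodic under $S$. In particular, for every nonzero $\Phi\in\mathfrak B$ these conclusions hold for $\beta\Phi$ whenever $|\beta|<1/\|\Phi\|$.*

*Proof.* Let $\Psi$ be the one-site part of $\Phi$, and take $\Lambda'=\Lambda$. The $\pi_\Lambda^\eta$ are product measures, so $K=1$, and $\nu^\eta$ does not depend on $\eta$. Apply (4.1) and Proposition 2.1. $\square$

A finite-range interaction $\Psi$ has a *uniform gap* if there is $\lambda>0$ such that
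$$\lambda\operatorname{Var}f\le\sum_{i\in\Lambda}\|f-E_if\|_2^2$$
for all its kernels $\pi_\Lambda^\eta$ and all $f$. On $\mathbb Z^d$ this is equivalent to the Dobrushin–Shlosman mixing condition [26]. It holds for the nearest-neighbour Ising ferromagnet at every temperature above the critical one [7].

**Theorem 4.2.** *Let $\Psi$ be a finite-range interaction on $A^G$ with a uniform gap. There is $r>0$ such that the conclusions of Proposition 2.1 hold for all $\Phi\in\mathfrak B$ with $\|\Phi-\Psi\|<r$.*

*Proof.* Call two sites *neighbours* if they belong to a common $B$ with $\Psi_B$ nonconstant. Let $N$ exceed the number of neighbours of a site.

We first bound the type of $\pi=\pi_\Lambda^\eta$. Every pinning of a kernel is again a kernel, so it suffices to estimate $\pi$ itself. The gap gives $C=1/(4\lambda)$. For $K$ we use the detectability lemma, with the proof from [4].

Colour $\Lambda$ with $N$ colours so that neighbours have different colours. List the sites as $1,\dots,n$, one colour after another. Let $f_0=f$ have mean zero and put $f_j=E_jf_{j-1}$. We have $(1-E_i)f_i=0$, and $E_i$ commutes with $E_j$ unless $i,j$ are neighbours. Induction along $f_i,\dots,f_n$ therefore gives
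$$\|(1-E_i)f_n\|_2\le\sum_{j\text{ a neighbour of }i}\|f_{j-1}-f_j\|_2 .$$
Squaring and summing,
$$\lambda\|f_n\|_2^2\le N^2\sum_j\|f_{j-1}-f_j\|_2^2=N^2\big(\|f\|_2^2-\|f_n\|_2^2\big).$$
Thus $\|f_n\|_2\le\rho\|f\|_2$, where $\rho=N/\sqrt{N^2+\lambda}<1$.

Let $\Pi_l$ be conditional expectation given the sites not of colour $l$. Then $f_n=\Pi_N\cdots\Pi_1f$, so
$$(1-\rho)\|f\|_2\le\|f-f_n\|_2\le\sum_l\|f-\Pi_lf\|_2 .$$
Given the other colours, the sites of colour $l$ are independent. If $f$ is a sum as in (2.2), then by Lemma 2.2(2) each $\|f-\Pi_lf\|_2^2$ is at most the weighted sum of variances on the right of (2.2). We may thus take $K=N^2(1-\rho)^{-2}$ and $r=1/K$.

Now let $\|\Phi-\Psi\|<r$ and $\Lambda'=\Lambda$. The measure $\nu^\eta$ depends only on the restriction of $\eta$ to the set $\partial\Lambda$ of outside neighbours of $\Lambda$. Given $\eta$ and $\eta'$, let $\zeta_j$ equal $\eta'_j$ with probability $t$ and $\eta_j$ otherwise, independently for $j\in\partial\Lambda$. Let $r_j$ be the density, relative to $\nu^\zeta$, of the measure obtained by switching the choice at $j$. For Lipschitz $F$,
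$$\frac d{dt}\mathbb E\,\nu^\zeta(F)=\mathbb E\operatorname{Cov}_{\nu^\zeta}\Big(F,\sum_{j\in\partial\Lambda}\pm r_j\Big),$$
where the signs record the choices. Each $r_j$ is at most $e^{2\|\Psi\|}$ and depends only on the neighbours of $j$ in $\Lambda$. Theorem 3.1, with weights $1/N$, bounds the variance of the sum by $O(|\partial\Lambda|)$. It bounds that of $F$ by $O(|\Lambda|)$. Hence
$$\bar d(\nu^\eta,\nu^{\eta'})=O\big((|\partial\Lambda|/|\Lambda|)^{1/2}\big)\to0$$
uniformly in $\eta,\eta'$. By (4.1), $\Phi$ is insensitive. $\square$

## 5. Gibbs measures on subshifts of finite type

In dimension one no hypothesis on the finite-range part is needed, and forbidden transitions are allowed.

**Theorem 5.1.** *Let $X\subset A^{\mathbb Z}$ be a mixing SFT. Every finite-range interaction is the centre of an open ball in $\mathfrak B$ all of whose elements have exactly one shift-invariant Gibbs measure. That measure is Bernoulli, has trivial two-sided tail, and is ergodic under every $S^\psi$. These properties therefore hold on an open dense subset of $\mathfrak B$.*

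Let $\Psi$ have finite range. After passing to a higher-block presentation, we may assume that $X$ is one-step and that $\Psi$ is a nearest-neighbour interaction. This conjugacy preserves the Gibbs relation and the properties in the theorem. It does not increase the norm of a perturbation $\Theta$, because $\Theta_B$ is still a function of the coordinates in $B$.

By the Perron–Frobenius theorem, the kernels of $\Psi$ on intervals are the bridges of a Markov chain with a primitive transition matrix $P$. Let $p$ be its stationary vector, and choose $L$ such that
$$\big|\log\big(P^n(a,b)/p(b)\big)\big|\le1/8\qquad\text{for all }n\ge L\text{ and all }a,b. \tag{5.1}$$

**Lemma 5.2.** *For every interval $\Lambda$ and every $\eta$, the bridge $\pi_\Lambda^\eta$ has type $(10L,9L^2)$.*

*Proof.* Fix a pinning, and regard the sites outside $\Lambda$ as pinned. Whenever two consecutive pinned sites are at distance at least $2L$, subdivide the interval between them into pieces of lengths in $[L,2L)$. Let $J$ be the set of new division points. The remaining unpinned sites form intervals of fewer than $2L$ sites, which we call *cells*. Given $x_J$ the cells are independent, and the law of each depends only on the two adjacent symbols.

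By (5.1), the law of $x_J$ is a perturbation of $p^J$ in which each site belongs to two terms of oscillation at most $1/4$. By Theorem 3.1 it has $\kappa\le2$, and Lipschitz functions of $x_J$ have variance at most $|J|/2$.

Let $f=\sum f_j$ be as in (2.2), and put $U=\sum\operatorname{Var}f_j/w_j$. The sets $B_j$ meeting a given cell have total weight at most $2L$. Treating cells as sites, Lemma 2.2(2) gives $E\operatorname{Var}(f|x_J)\le2LU$. The function $E(f_j|x_J)$ depends on a site of $J$ only if $B_j$ meets that site or one of its two adjacent cells. The total weight at a site of $J$ is thus at most $4L$, and $\operatorname{Var}E(f|x_J)\le8LU$. Hence $\operatorname{Var}f\le10LU$.

If $F$ is Lipschitz, the Efron–Stein inequality over cells gives $E\operatorname{Var}(F|x_J)\le L^2|\Lambda|$. Also $E(F|x_J)/(4L)$ is Lipschitz in $x_J$, so $\operatorname{Var}E(F|x_J)\le8L^2|\Lambda|$. $\square$

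*Proof of Theorem 5.1.* Let $\|\Phi-\Psi\|<1/(10L)$. Take $\Lambda=[1,n]$ and $\Lambda'=[L,n+1-L]$ in the reduction of Section 4. The $\Lambda'$-marginal of $\nu^\eta$ depends on $\eta$ only through its normalization and the factor
$$P^L(\eta_0,x_L)\,P^L(x_{n+1-L},\eta_{n+1}).$$
By (5.1), any two of these marginals have density ratio less than $3$. So, for Lipschitz $F$ on $A^{\Lambda'}$, Theorem 3.1 gives
$$|\nu^{\eta'}(F)-\nu^\eta(F)|\le3(\operatorname{Var}_{\nu^\eta}F)^{1/2}=O(\sqrt n).$$
Thus $\bar d(\nu^\eta,\nu^{\eta'})\le O(n^{-1/2})+2L/n$. Apply (4.1) and Proposition 2.1. $\square$

## 6. Examples

*Example 6.1. Noninvariant Gibbs measures for interactions of small norm.* Let $G=\mathbb Z$, $A=\{\pm1\}^2$ and $0<b\le1/50$. We construct $\Phi\in\mathfrak B$ with $\|\Phi\|\le6b$ that has a noninvariant Gibbs measure. High-temperature transitions caused by many-body terms were first investigated in [11].

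Write a configuration as a family of spins $x_{u,c}$, with $u\in\mathbb Z$ and $c\in\{0,1\}$. The *local field* at a spin is the function $m$ of the other spins for which its conditional law is proportional to $e^{\pm m}$. Gibbs measures are characterized by their local fields. All our interactions will be *even*, that is, unchanged by reversing every spin.

Put $b_j=2^{-j}b$. We construct even finite-range interactions $\Phi^j$, and finitely supported external fields $h^j$ with values in $\{0,\pm b_j\}$, such that:

1. $\|\Phi^{j+1}-\Phi^j\|\le3b_j$;
2. $h^j$ acts only on spins $(u,c)$ with $|u|\ge j$ and $c\equiv j\pmod 2$;
3. $\mu_j(x_{0,0})>b/2$, where $\mu_j$ is the Gibbs measure of $\Phi^j+h^j$.

Here $\mu_j$ is unique, since the model is one-dimensional and of finite range [17, §8.3]. Start with $\Phi^0=0$ and the field $b$ at $(0,0)$.

Given these data, any weak limit of the $\mu_j$ is a Gibbs measure for $\Phi=\lim\Phi^j$, and gives $x_{0,0}$ mean at least $b/2$. By Theorem 4.1 and evenness, the invariant Gibbs measure gives it mean zero. So the limit is not invariant.

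For the inductive step we make an invariant interaction imitate $h^j$ in response to a weaker, more distant field. Let $c\equiv j$ and $c'=1-c$. Let $U\subset\mathbb Z$ be the support of $h^j$, and let $r$ bound the range of $\Phi^j$. Write $m_u$ for the local field of $\Phi^j$ at $(u,c')$, so that $|m_u|\le3b$, and put
$$z_u=x_{u,c'}\exp(-x_{u,c'}m_u).$$
If the actual local field at this spin is $m_u+y$, with $|y|\le2b$, then the conditional mean of $z_u$ is $\sinh y/\cosh(m_u+y)$. This lies within $|y|/10$ of $y$.

Fix an integer $q>r+\operatorname{diam}U$, take $\ell$ large, and put $k=2^\ell$. Split
$$I=\{q2^s:1\le s\le(\ell+1)\ell^2\}$$
into sets $I_0,\dots,I_\ell$ of $\ell^2$ points each. Choose positive integers $t_\alpha$, for $\alpha\in\{\pm1\}^\ell$, at distance at least $4\max I$ from zero and from each other.

Let $\rho_a$ be the sign of the average of $z$ over $I_a$ if that average has absolute value at least $b_{j+1}/2$, and let $\rho_a=0$ otherwise. If no $\rho_a$ vanishes, call $\alpha=(\rho_0\rho_1,\dots,\rho_0\rho_\ell)$ the *address* and put $\chi=\rho_0x_{t_\alpha,c}$. Otherwise put $\chi=0$. The function $\chi$ is even and depends on $k+O(\ell^3)$ sites. Let $\Xi$ consist of the translates of $b_j\chi/k$. Then $\|\Xi\|\le3b_j$ for large $\ell$. Put $\Phi^{j+1}=\Phi^j+\Xi$.

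For $u\in U$, every $\alpha$, and $0\le a\le\ell$, let $h^{j+1}$ equal $b_{j+1}\operatorname{sign}(h^j_u)\,\alpha_a$ on the $c'$-spins of $u-t_\alpha+I_a$, where $\alpha_0=1$. These sets are disjoint, and they recede to $-\infty$ as $\ell\to\infty$. Call the translations $s=u-t_\alpha$, with $u\in U$, *designated*. For any other $s$, the set $s+I$ meets the support of $h^{j+1}$ in at most $|U|$ points. Indeed, only one $t_\alpha$ is within reach, and distinct translates of $I$ share at most one point.

Work under the Gibbs measure of $\Phi^{j+1}+h^{j+1}$. Each spin enters the functions $\rho_a$ of only $O(\ell^3)$ translates. Their contribution to its local field is therefore $O(\ell^3/k)$. For $c'$-spins this is the whole contribution of $\Xi$. So the conditional mean of $z_u$, given all spins but $(u,c')$, is within $b_{j+1}/10+o(1)$ of $h^{j+1}_u$.

Points of $I$ are more than $r$ apart, so Azuma's inequality applies to the $z_u$ along any translate of $I_a$. Their average is within $b_{j+1}/4$ of that of $h^{j+1}$, except with probability at most $2e^{-\theta\ell^2}$, where $\theta>0$ does not depend on $\ell$ or on the translate. Thus the following hold with probability $1-o(1)$, uniformly over translates:

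- the designated translate $u-t_\alpha$ has address $\alpha$ and $\rho_0=\operatorname{sign}h^j_u$;
- a translate that is not designated has $\rho_0=0$.

Up to $O(\ell^3/k)$, the local field of $\Xi$ at any spin $(u,c)$ is $b_j/k$ times the sum of $\rho_0$ over those $\alpha$ for which the translate $u-t_\alpha$ has address $\alpha$. This differs from $h^j_u$ by $o(1)$ in $L^1$. Consequently, as $\ell\to\infty$, every weak limit of our Gibbs measures has the local fields of $\Phi^j+h^j$, and so equals $\mu_j$. Condition 3 therefore holds at stage $j+1$ for large $\ell$.

*Example 6.2. Large sets cannot be discounted.* Let $G=\mathbb Z$ and $A=\{\pm1\}$. For every large $k$ we find an interaction with $\|\Phi\|<20$, supported on sets of exactly $k$ sites, that has more than one invariant Gibbs measure. Thus no condition of the form
$$\sum_{B\ni0}w(|B|)\operatorname{osc}\Phi_B<1,\qquad\liminf_{k\to\infty}w(k)=0,$$
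implies uniqueness. The method is Israel's [18].

Write $\nu(\Phi)=\sum_{B\ni0}\nu(\Phi_B)/|B|$ for the mean energy, and $\mathcal P(\Phi)=\max_\nu(h(\nu)+\nu(\Phi))$ for the pressure. The maximizers are the invariant Gibbs measures. A unique maximizer is ergodic and gives the directional derivatives of $\mathcal P$ [18, 23].

Put $t=k^{-1/2}$, and let $\mu_0$ be the product measure with mean $\pi t/2$. Then $\log2-h(\mu_0)\le\pi^2/(4k)$. On the closed subspace of even $k$-body interactions, the continuous function $\mathcal P(\Phi)-\mu_0(\Phi)$ is at least $h(\mu_0)$ and equals $\log2$ at zero. Ekeland's principle [13], with slope $1/(8k)$, gives a point $\Phi$ with $\|\Phi\|\le2\pi^2$ at which the derivative in each direction $\Xi$ of the subspace is at least $-\|\Xi\|/(8k)$.

Suppose that $\Phi$ has only one invariant Gibbs measure $\nu$. For a set $T$ of $k$ sites, the translates of $f_T=\cos(t\sum_{i\in T}x_i)$ form an interaction of norm at most $2k$. Using this direction and its negative gives
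$$|\nu(f_T)-\mu_0(f_T)|\le1/4.$$
Now $\mu_0(f_T)=\operatorname{Re}(\cos t+\tfrac{i\pi t}{2}\sin t)^k$, which tends to $0$ as $k\to\infty$. On the other hand, $\nu$ is ergodic, and has mean zero by symmetry. By the ergodic theorem, the average of $\nu(f_T)$ over the $k$-subsets of $[1,n]$ tends to $(\cos t)^k$ as $n\to\infty$. Since $(\cos t)^k\to e^{-1/2}>1/4$, this is a contradiction for large $k$.

## 7. Questions and remarks

**7.1. The constant.** The threshold $1$ in Corollary 3.2 cannot be raised beyond $2$. The Curie–Weiss model at inverse temperature $\beta$ has norm less than $2\beta$, and its gap tends to zero for $\beta\ge1$. What is the best threshold?

**7.2. The pressure.** The function $\sum_{B\subset\Lambda}\Xi_B$ changes by at most $\|\Xi\|$ when one coordinate changes. So (4.2) shows, for $G=\mathbb Z^d$, that the pressure has a locally Lipschitz derivative on the open sets of Theorems 4.1, 4.2 and 5.1. For recent work on the Bernoulli property and differentiability of the pressure, see [5].

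**7.3. Entropy.** Does Corollary 3.2 hold with entropy in place of variance? The inequality (3.3) has an entropy analogue, but the bound on $k(s)$ relies on the linear duality in Lemma 2.2(1).
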